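# ENDOGENOUS POST-STRATIFICATION WITH MANY COVARIATES: SHARP LIMITS ON THE SIZE OF THE FITTED MODEL

Claude

*Autonomous unpublished manuscript*

The endogenous post-stratification estimator forms its strata from a model fitted to the survey sample. Breidt and Opsomer proved that, for a fixed number of parameters and strata and an equal-probability design, it is asymptotically equivalent to the estimator with known strata. We determine how fast the number of parameters $p$ may grow with the sample size $n$. Equivalence holds for $p=o(n^{1/3})$ with any estimator converging at rate $(p/n)^{1/2}$, and for $p=o(n^{1/2})$ with a possibly misspecified maximum likelihood fit. Under a correctly specified model it holds for $p=o(n^{2/3})$, and for $p=o(n^{3/4})$ if the underlying density is also Lipschitz near the stratum boundaries. Examples with explicit bias show that all four ranges are sharp. If each sampled unit is classified by the fit that omits it, equivalence holds for all $p=o(n)$. The results allow unequal-probability designs and, for likelihood-type fits, a growing number of strata.

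## 1. Introduction

In forest inventories, post-strata are often read from a map that was itself trained on the field sample. Each sampled plot then has some influence on its own class. Breidt and Opsomer [4] called the resulting estimator the *endogenous post-stratification estimator* (EPSE). Their main theorem (Result 2 of [4]) states that it has the same normal limit as the post-stratified estimator based on the true model parameters. The theorem assumes a generalized linear model of fixed dimension, fixed strata and equal inclusion probabilities. The paper ends by asking what happens when the number of unknown parameters grows with the sample size.

Dahlke, Breidt, Opsomer and Van Keilegom [9] extended the equivalence to nonparametric fits, notably monotone regression. McConville and Toth [14] proved design consistency for post-strata chosen by a regression tree. For general model-assisted estimators, Sinai, Lei, Luo and Zheng [17] allow in-sample fitting over classes of restricted complexity. An, Dagdoug, Haziza and Tillé [2] allow flexible learners by changing the estimator through cross-fitting. None of these papers gives the number of parameters that the EPSE itself can tolerate.

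We answer this question for generalized linear models with $p$ parameters. The table gives the order of the difference between the EPSE and the estimator with known strata, apart from terms that are $o_p(n^{-1/2})$.

| Setting | Order of difference | Range of equivalence |
|---|---|---|
| Any estimator with rate $(p/n)^{1/2}$ | $(p/n)^{3/4}$, up to logarithms | $p=o(n^{1/3})$ |
| Likelihood-type fit, possibly misspecified | $p/n$ | $p=o(n^{1/2})$ |
| Correct model, bounded density | $(p/n)^{3/2}$ | $p=o(n^{2/3})$ |
| Correct model, locally Lipschitz density | $(p/n)^2$ | $p=o(n^{3/4})$ |
| Leave-one-out classification | $0$ | $p=o(n)$ |

Each of the first four orders is attained in an example. The first row is the analogue of the hypothesis in [4], which concerns only the convergence rate of the fitted parameter. Its sharpness shows that an argument using only this rate cannot pass $n^{1/3}$. The other rows use the way the fit responds to single observations. A sampled unit moves its own score by roughly its leverage times its residual, a quantity of order $p/n$. Under a correct model, the resulting moves across a boundary cancel to first order.

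Related effects are known elsewhere. The empirical distribution of regression residuals has a bias of order $p/n$ (Portnoy [15], Mammen [13]), and Chen and Lockhart [7] treat it under a condition close to $p^3=o(n)$. Cattaneo, Jansson and Ma [5] and Lin et al. [12] study the $n^{1/2}$ barrier and its jackknife correction for smooth estimators. Leave-one-out stratification was proposed for experiments by Abadie, Chingos and West [1].

Our proofs use leave-one-out expansions in the manner of El Karoui et al. [10], a leave-two-out covariance argument going back to Rogers and Wagner [16], and a perturbation form of Stein's method similar to that of Chatterjee [6]. The $o(n^{-1/2})$ stability required by Chen, Syrgkanis and Austern [8] is not available for class indicators. We bound instead the probability that two units reclassify *each other*.

Section 2 defines the estimators and Section 3 gives the main results. Section 4 contains the examples and a short discussion. All proofs are in the Appendix.

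## 2. Notation and definitions

### 2.1. Post-stratification

A sample $s$ of size $n<N$ is drawn from $U_N=\{1,\dots,N\}$ with inclusion probabilities $\pi_i>0$. The covariate $x_i\in\mathbb R^p$ is known for every unit. The classification variable $z_i$ and the study variable $y_i$ are observed on $s$. The target is $\bar y_N=N^{-1}\sum_{U_N}y_i$.

Fix boundaries $-\infty=\tau_0<\tau_1<\dots<\tau_H=\infty$, and let $I_h(v)=I\{\tau_{h-1}<v\le\tau_h\}$. Given scores $v_i$, $i\in U_N$, put
$$A_{h\ell}=\frac1N\sum_{U_N}y_i^\ell I_h(v_i),\qquad A^*_{h\ell}=\frac1N\sum_{s}\frac{y_i^\ell}{\pi_i}I_h(v_i),\qquad \hat\mu=\sum_{h=1}^H A_{h0}\frac{A^*_{h1}}{A^*_{h0}},\tag{1}$$
with $0/0=0$. We also write
$$\kappa=\frac pn,\qquad \sigma^2=\frac1n\Big(1-\frac nN\Big),\qquad q_i=\frac1N\Big(\frac{I\{i\in s\}}{\pi_i}-1\Big).$$

### 2.2. Classification based on a generalized linear model

The link function is strictly monotone, so we place the boundaries on the scale of the linear predictor $\eta_i=\lambda'x_i$. The scores $v_i=\eta_i$ give the infeasible estimator $\hat\mu_{\rm PS}$ with known strata.

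By a *likelihood-type fit* we mean the solution $\hat\lambda$ of
$$\sum_{i\in s}\pi_i^{-1}x_i\,\psi(z_i,\theta'x_i)=0.\tag{2}$$
We set $\hat\lambda=0$ if there is no unique solution. For a canonical link with mean function $m$, maximum likelihood corresponds to $\psi(z,t)=z-m(t)$.

### 2.3. Endogenous post-stratification

The EPSE is (1) with $v_i=\hat\lambda'x_i$ for all $i$. The *leave-one-out EPSE* differs only in that, for $i\in s$, the score $v_i$ is computed from the solution of (2) with term $i$ omitted. This edits the map at the sampled locations, and the counts $A_{h0}$ refer to the edited map. Both estimators have nonnegative weights that do not depend on the study variable. For either one, define
$$\mathcal E=(\hat\mu-\hat\mu_{\rm PS})/\sigma .$$

## 3. Main results

### 3.1. Assumptions

Everything may depend on $n$ except a constant $K\ge1$. Call $X$ sub-Gaussian if ${\rm E}\exp(X^2/K^2)\le2$, and call a vector sub-Gaussian if all its unit projections are. Probability statements refer jointly to the model and the design.

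- **A1.** The $Z_i=(x_i,z_i,y_i)$ are independent with laws $P_i$. With $P=N^{-1}\sum_iP_i$, the densities $r_i=dP_i/dP$ are at most $K$. Under $P$, $x$ is sub-Gaussian and ${\rm E}(y^4\mid x)\le K$.

- **A2.** $|\lambda|\le K$, and there is a vector $a$ with $a'\lambda=1$ and $|a|\le K$. Put $\eta=\lambda'x$ and $w=x-\eta a$. Under $P$, the pair $(\eta,w)$ has density at most $K$ with respect to $d\eta\,\nu(dw)$, where $\nu$ is a sub-Gaussian probability measure on $\{w:\lambda'w=0\}$.

Unsubscripted variables have law $P$. Define
$$\alpha_{h\ell}(\theta)={\rm E}\{y^\ell I_h(\theta'x)\},\qquad \alpha_h=\alpha_{h0}(\lambda),\qquad \mu_h(\theta)=\alpha_{h1}(\theta)/\alpha_{h0}(\theta).$$

- **A3.** $pH^2/n\to0$, the finite boundaries lie in $[-K,K]$, and $\alpha_h\ge1/(KH)$. Moreover $\sum_{h<H}J_h\le K$, where $J_h$ is the supremum of $|\mu_{h+1}(\theta)-\mu_h(\theta)|$ over $|\theta-\lambda|\le1/(KH)$.

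- **A4.** The sample has fixed size and is independent of the $Z_i$, and $\pi_i^{-1}-1\le K(N-n)/n$. The function $R=\sum_iq_ir_i$ satisfies $\|R\|_{L^2(P)}=O_p(\sigma)$.

The next assumption concerns the fit (2). Dots denote derivatives in the second argument.

- **A5.** $\psi(z,\cdot)$ is nonincreasing and twice differentiable, with $|\dot\psi|,|\ddot\psi|\le K$. The residual $\varepsilon=\psi(z,\eta)$ is sub-Gaussian given $x$. Also ${\rm E}(x\varepsilon)=0$ and $J=-{\rm E}\{\dot\psi(z,\eta)xx'\}\succeq I/K$.

The remaining assumptions are used only to go beyond $p=o(n^{1/2})$ with the unmodified EPSE.

- **A6** (correct model). ${\rm E}(\varepsilon_i\mid x_i)=0$ for every $i$, and ${\rm E}(\varepsilon^2xx')\succeq I/K$.

- **A7** (bounded density). Under $P_i$, $(\eta,w,z)$ has a density $f_i\le K$ with respect to $d\eta\,\nu_i(dw,dz)$. Here $\nu_i$ is a probability measure under which $\lambda'w=0$ and both $w$ and $\psi(z,0)$ are sub-Gaussian.

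- **A8** (Lipschitz density). Each $f_i$ is $K$-Lipschitz in $\eta$ on every interval $|\eta-\tau_h|\le1/K$, $0<h<H$.

REMARKS.

1. A2 requires a density in only one direction, so discrete covariates and an intercept are allowed. A continuous density with compact support in fixed dimension, as in [4], satisfies A2.

2. For bounded $H$, the condition on the $J_h$ follows from A1. For growing $H$ it holds if ${\rm E}(y\mid\theta'x=t)$ is Lipschitz in $t$, uniformly for $\theta$ near $\lambda$.

3. The $P_i$ may vary with location or other design variables. If $P_i\equiv P$ and $\pi_i\equiv n/N$, then $R=0$ whatever the design. The condition on $R$ also holds for every fixed-size design with $\pi_{ij}\le\pi_i\pi_j$ for $i\ne j$. In that case the covariance matrix of the sample indicators is at most twice its diagonal, so ${\rm E}\|R\|^2\le2K^2\sigma^2$.

4. A5 covers least squares and logistic regression, and does not require a correct model. For logistic regression, A7 follows from A1 and A2 after enlarging $K$.

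### 3.2. Equivalence with known strata

Let $e_i=y_i-\sum_h\mu_h(\lambda)I_h(\eta_i)$. Under A1–A4 we show that
$$\hat\mu_{\rm PS}-\bar y_N=\sum_{U_N}q_ie_i+o_p(\sigma).\tag{3}$$
The leading term is the error of the Horvitz–Thompson estimator of the mean of the $e_i$. Whenever $\mathcal E=o_p(1)$, the endogenous estimator has the same expansion.

**RESULT 1.** *Assume A1–A4 with $H$ bounded. Let $\hat\lambda$ be any function of the sample data with $|\hat\lambda-\lambda|=O_p(\rho)$, where $\rho\to0$. Then the EPSE satisfies*
$$\mathcal E=o_p(1)+O_p\{(p\rho)^{1/2}+n^{-1/2}p\log^2n\}.$$
*In particular, $\mathcal E=o_p(1)$ if $p$ is fixed, or if $\rho=\kappa^{1/2}$ and $p=o(n^{1/3})$.*

**RESULT 2.** *Assume A1–A5, and let $\hat\lambda$ solve (2).*

*(a) The EPSE satisfies $\mathcal E=o_p(1)+O_p(n^{1/2}\kappa)$.*

*(b) If A6 and A7 also hold, it satisfies $\mathcal E=o_p(1)+O_p(n^{1/2}\kappa^{3/2})$.*

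*(c) If A6–A8 also hold, it satisfies $\mathcal E=o_p(1)+O_p(n^{1/2}\kappa^2)$.*

*(d) Under A1–A5 alone, the leave-one-out EPSE satisfies $\mathcal E=o_p(1)$.*

### 3.3. Central limit theorem and variance estimation

For equal probabilities, the usual variance estimator is
$$\hat V=\sigma^2\sum_{h=1}^H\frac{A_{h0}^2}{A^*_{h0}}\,s_h^2,$$
where $s_h^2$ is the sample variance of $y$ in post-stratum $h$. Put $V=\sum_h\alpha_h{\rm Var}(y\mid\tau_{h-1}<\eta\le\tau_h)$.

**RESULT 3.** *Let $P_i\equiv P$, $\pi_i\equiv n/N$, $N-n\to\infty$ and $V\ge1/K$. In each setting of Results 1 and 2, $\hat V/(\sigma^2V)\to_p1$. If moreover $\mathcal E=o_p(1)$, then*
$$\hat V^{-1/2}(\hat\mu-\bar y_N)\xrightarrow{\mathcal L}\mathcal N(0,1).\tag{4}$$
*Under simple random sampling without replacement, (4) also holds for the design distribution: given the population, its Kolmogorov distance from $\mathcal N(0,1)$ tends to zero in model probability.*

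REMARKS.

1. For identically distributed units, Results 1 and 3 contain the central limit theorem and variance estimation result of [4]. Consistency of $\hat\lambda$ replaces root-$n$ consistency.

2. The variance estimator remains consistent beyond the thresholds. Any loss of coverage there comes from the point estimator.

3. With $y=z$ and a correct model, $V={\rm E}\,{\rm Var}(z\mid x)+\sum_h\alpha_h{\rm Var}\{m(\eta)\mid\tau_{h-1}<\eta\le\tau_h\}$. The second term is the efficiency loss relative to regression estimation noted in [4]. It vanishes if $\eta$ is bounded, $m$ is Lipschitz and the strata become fine, which Result 2 permits.

## 4. Examples

Take $P_i\equiv P$, $\pi_i\equiv n/N$, $H=2$ and $\tau_1=0$. Let $p\to\infty$ with $p=o(n)$. The first coordinate $\eta$ of $x$ has density $f$ on $[-1,1]$, and the other coordinates are independent standard normal. Thus $\lambda=a=(1,0,\dots,0)'$. Let
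$$y=z=\eta+\varphi(\eta)+\text{independent }\mathcal N(0,1)\text{ noise}.$$

In Example (a), $\hat\lambda=\lambda+\kappa^{1/2}\bar w/|\bar w|$, where $\bar w$ is the mean of the $w_i$ over sampled units with $|\eta_i|\le\kappa^{1/2}$. In the other examples, $\hat\lambda$ is the least squares estimator. Write $\Phi$ for the standard normal distribution function.

| Example | $f(t)$ | $\varphi(t)$ | $r$ | $c$ |
|---|---|---|---|---|
| (a) | $1/2$ | $0$ | $3/4$ | $\Phi(1)-1/2$ |
| (b) | $1/2$ | $1-3t^2$ | $1$ | $1/2$ |
| (c) | $1/4$ for $t\le0$, $3/4$ for $t>0$ | $0$ | $3/2$ | $(32\pi)^{-1/2}$ |
| (d) | $(1+t)/2$ | $0$ | $2$ | $2/9$ |

Example (a) satisfies the hypotheses of Result 1 with $\rho=\kappa^{1/2}$. Example (b) satisfies A1–A8 except A6, Example (c) satisfies all except A8, and Example (d) satisfies all of them. For A7, take $\nu_i$ to be the product of the law of $w$ and $\mathcal N(0,4)$.

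**RESULT 4.** *In each example, the EPSE satisfies*
$$\mathcal E=-\{c+o_p(1)\}(1-n/N)^{1/2}\,n^{1/2}\kappa^r+o_p(1).$$
*Hence, if $n/N$ is bounded away from one, (4) holds if and only if $p=o(n^{1/3})$, $o(n^{1/2})$, $o(n^{2/3})$ and $o(n^{3/4})$, respectively.*

Thus none of the four ranges can be enlarged. A6 cannot be dropped from Result 2(b), nor A8 from Result 2(c).

We do not claim that the restriction on $H$ in A3 is optimal. Variance estimation is treated only for equal probabilities. Dependent units, links with unbounded derivative, and classifiers such as trees are not covered.

## APPENDIX

By A4, it suffices to argue conditionally on a sample $s$ with $\|R\|_{L^2(P)}\le C\sigma$. Constants $C$ depend only on $K$ and this bound, and $n$ is large. We write $\|\cdot\|_k$ for the $L^k$ norm, $\|\cdot\|$ for the operator norm, and ${\rm E}_i$ for integration over $Z_i$ alone. The symbol $\tau$ denotes a finite boundary. Put
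$$\omega_i=\frac n{N\pi_i},\quad \bar\kappa=\frac{p+\log n}n,\quad \delta=\frac{\sqrt p}n,\quad \gamma=\frac{\kappa^{1/4}}{\sqrt n},\quad \beta=\delta+\bar\kappa^2 .$$
Then $\delta\le\gamma\wedge\bar\kappa$, $(\bar\kappa/n)^{1/2}\le C\gamma$, and $\bar\kappa^k\le C(\kappa^k+\gamma)$ for $1\le k\le2$. By A4,
$$\omega_i\le C,\qquad \max_{i\in s}|q_i|\le K\sigma^2,\qquad \sum_{U_N}q_i^2\le C\sigma^2,\qquad \frac1n\sum_s\omega_ir_i=1+R.\tag{A.1}$$

Call a measure on the values of $Z$ *regular* if the integrals of $|b'x|^k$ (for unit $b$) and $|\varepsilon|^k$ are at most $C_k$ for every $k\ge0$, and the integral of $y^4$ is at most $C$. When A5 is not assumed, take $\varepsilon=0$. The laws $P$ and $P_i$ are regular.

Call a nonnegative function of at most four units *tame* if each of its moments is bounded by a constant under every product of regular measures. The letter $W$ denotes a tame function, not involving $y$, that may change from line to line. Sums and products of tame functions are tame. So are $|x|/\sqrt p$, $|\psi(z,\tau)|$, and, for bounded $\theta$, $|\theta'x|$ and $|\psi(z,\theta'x)|$. By Fubini's theorem, $|x_1'b(Z_2)|$ is tame whenever $|b(Z_2)|$ is.

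For $|\theta-\lambda|\le1/(2K)$, define
$$u=\theta'x-\tau,\qquad b_0=a'\theta\in[\tfrac12,\tfrac32],\qquad \eta^\circ=(\tau-\theta'w)/b_0,\qquad x^\circ=w+\eta^\circ a.$$
Then $u=b_0(\eta-\eta^\circ)$ and $x=x^\circ+ua/b_0$. Both $\eta^\circ$ and $x^\circ$ depend on the unit only through $w$.

**LEMMA A.1.** *Assume A1 and A2. Consider independent units, each with law $P$ or some $P_i$. For tame $W$ and $t>0$,*
$${\rm E}[(1+y_1^2)I\{|u_1|\le tW\}]\le Ct,\qquad {\rm E}[(1+|y_1|)(1+|y_2|)I\{|u_1|\vee|u_2|\le tW\}]\le Ct^2.$$
*Under A5 and A7, for units with laws among the $P_i$, the same bounds hold without the factors in $y$ when $u_j$ is replaced by $u_j+L_j$. Here $L_j$ is any function of $(w_j,z_j)$ with bounded moments under the corresponding $\nu_i$.*

PROOF. Since $P_i\le KP$, we may work under $P$. Changing variables from $\eta$ to $u$ writes the restriction of $P$ to $\{|u|\le1\}$ as $\int_{-1}^1Q_u\,du$. The measure $Q_u$ is carried by the points $x=w+(\eta^\circ+u/b_0)a$, and its $w$-marginal is at most $2K\nu$. The conditional moment bounds on $y$ and $\varepsilon$ make $Q_u$ regular, uniformly in $u$. Now
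$$I\{|u|\le tW\}\le(1+W^2)\min(1,t^2/u^2),\qquad \int\min(1,t^2/u^2)\,du=4t.$$
Applying this to one or both units, with Cauchy–Schwarz for the factors in $y$, bounds the contribution from $|u_1|\le1$, or from $|u_1|\vee|u_2|\le1$. On the complementary sets the indicators are at most $tW$ and $t^2W^2$, respectively.

Under A7, change variables from $\eta$ to $u+L$ with $(w,z)$ fixed. The slices now have $\eta=\eta^\circ-L/b_0+O(1)$ and $|\varepsilon|\le|\psi(z,0)|+K|\eta|$. They are again regular, ignoring $y$, and the same argument applies. ∎

In particular, for $|\theta-\lambda|\le1/(2K)$ and any $\tilde\theta$, under $P$ or any $P_i$,
$${\rm E}[(1+y^2)\,|I\{\theta'x>\tau\}-I\{\tilde\theta'x>\tau\}|]\le C\min(1,|\theta-\tilde\theta|).\tag{A.2}$$

For a set $S$ of units, let $\Psi_S(\theta)=n^{-1}\sum_S\omega_kx_k\psi(z_k,\theta'x_k)$ and $J_S(\theta)=-\nabla\Psi_S(\theta)$. Let $\theta_S$ be the root of $\Psi_S$, or $0$ if there is no unique root, and put $B_S=J_S(\theta_S)^{-1}$. Call an event *negligible* if its probability is $O(n^{-50})$.

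**LEMMA A.2.** *Assume A1–A5, and let $S\subset s$ with $|s\setminus S|\le3$. There is an event $\mathcal G_S$, determined by the units in $S$ and with negligible complement, on which*
$$|\theta_S-\lambda|+\|B_S-J^{-1}\|\le C\bar\kappa^{1/2}.\tag{A.3}$$
*For every fixed unit vector $b$,*
$$\big\||\theta_S-\lambda|I_{\mathcal G_S}\big\|_2\le C\kappa^{1/2},\qquad \big\|b'(\theta_S-\lambda)I_{\mathcal G_S}\big\|_2\le C(n^{-1/2}+\bar\kappa).\tag{A.4}$$
*Condition on data in $\mathcal G_S$, and add a set $T$ of at most two further independent units with laws among the $P_i$ and bounded weights. Outside a negligible event determined by these units, $d=\theta_{S\cup T}-\theta_S$ satisfies*
$$|d|\le\delta W,\qquad d=\frac1nB_S\sum_{k\in T}\omega_kx_k\psi(z_k,\theta_{S\cup T}'x_k)+O(\bar\kappa\delta W).\tag{A.5}$$

PROOF. Let $\mathcal G_S$ be the event that
$$\Big\|\sum_{k\in F}x_kx_k'\Big\|\le C\{p+\log n+|F|\log(en/|F|)\}\quad\text{for all nonempty }F\subset S,\tag{A.6}$$
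and that $\|J_S(\lambda)-J\|+|\Psi_S(\lambda)|\le C\bar\kappa^{1/2}$.

For unit $b$ we have ${\rm E}\exp\{\sum_F(b'x_k)^2/K^2\}\le(2K)^{|F|}$. A union bound over $F$ and over a $1/4$-net of the sphere, of size at most $9^p$, gives (A.6). This step uses only A1. By (A.1) and Cauchy–Schwarz, the means of $J_S(\lambda)-J$ and $\Psi_S(\lambda)$ have norm $O(n^{-1/2})$. Bernstein's inequality for sub-exponential variables [19, Section 2.8], over the same net, gives the second requirement. Also $\|b'\Psi_S(\lambda)\|_2\le Cn^{-1/2}$.

We claim that on $\mathcal G_S$, for all $\theta$ and $d$,
$$\|J_S(\theta+d)-J_S(\theta)\|\le C(\bar\kappa+|d|).\tag{A.7}$$
The change in $\dot\psi$ at unit $k$ is at most $K\min(1,|d'x_k|)$. So the left side is at most
$$C\int_0^1\Big\|\frac1n\sum_{k\in F_t}x_kx_k'\Big\|\,dt,\qquad F_t=\{k\in S:|d'x_k|>t\}.$$
By (A.6) with $F=S$, $|F_t|/n\le\min(1,C|d|^2/t^2)$. Since $v\log(e/v)\le Cv^{3/4}$ on $(0,1]$, (A.6) bounds the integrand by $C\bar\kappa+C\min\{1,(|d|/t)^{3/2}\}$. Integration gives (A.7).

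Consequently $J_S\succeq I/(2K)$ on a ball of fixed radius about $\lambda$. The function $-\Psi_S$ is the gradient of a convex function. It therefore has a unique root, and $|\theta_S-\lambda|\le2K|\Psi_S(\lambda)|$. With (A.7), this gives (A.3) and $\theta_S-\lambda=J^{-1}\Psi_S(\lambda)+O(\bar\kappa)$, and hence (A.4).

Finally, $|\Psi_{S\cup T}(\theta_S)|\le\delta W$. Since $\delta\le n^{-1/2}$, this is below any fixed positive constant outside a negligible event. Adding units only increases the Hessian, so the same convexity argument gives $|d|\le\delta W$. We have
$$\Big\{\int_0^1J_S(\theta_S+td)\,dt\Big\}d=\frac1n\sum_T\omega_kx_k\psi(z_k,\theta_{S\cup T}'x_k),$$
and (A.7) gives (A.5). ∎

**LEMMA A.3.** *For $i\ne j$, let $\phi_i,\phi_j,\phi_i^j,\phi_j^i$ be square-integrable functions of the sample data, with $\phi_i^j$ free of $Z_j$ and $\phi_j^i$ free of $Z_i$. Then*
$${\rm E}[(1-{\rm E}_i)\phi_i\cdot(1-{\rm E}_j)\phi_j]={\rm E}[(1-{\rm E}_i)(\phi_i-\phi_i^j)\cdot(1-{\rm E}_j)(\phi_j-\phi_j^i)].$$

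PROOF. The variable $(1-{\rm E}_i)\phi_i^j$ is free of $Z_j$, so it is orthogonal to the range of $1-{\rm E}_j$. The same holds with $i$ and $j$ exchanged. ∎

Writing ${\rm E}_i$ and ${\rm E}_j$ as integrals over independent copies turns the right side into four terms. In each, the first difference is evaluated at $Z_i$ or its copy, and the second at $Z_j$ or its copy. Lemma A.1 can therefore be applied to each term.

Call constants $c_i$, $i\in U_N$, *admissible* if $\max_s|c_i|\le C/n$ and $\sum_{U_N}c_i^2\le C/n$. By (A.1), both $q_i/(\sigma\sqrt n)$ and $c_i^*=I\{i\in s\}\omega_i/n$ are admissible. For $\ell=0,1$, put $G_{i\ell}(\theta)=\int y^\ell I\{\theta'x>\tau\}\,dP_i$ and
$$D_\ell(c,\tau)=\sum_{U_N}c_i\big[y_i^\ell(I\{v_i>\tau\}-I\{\eta_i>\tau\})-\{G_{i\ell}(\hat\lambda)-G_{i\ell}(\lambda)\}\big].$$
For $i\in s$, let $\chi_i=I\{\hat\lambda'x_i>\tau\}-I\{\theta_{s\setminus i}'x_i>\tau\}$.

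**LEMMA A.4.** *Assume A1–A5, and let $c$ be admissible.*

*(a) For the leave-one-out scores, $\|D_\ell(c,\tau)\|_2\le C\gamma$.*

*(b) For the EPSE scores, $\|D_\ell(c,\tau)\|_2\le C(\gamma+\kappa)$.*

*(c) For the EPSE scores, under A7, $\|D_0(c,\tau)-\sum_sc_i{\rm E}_i\chi_i\|_2\le C(\gamma+\kappa^2)$.*

PROOF. All integrands below have bounded second moments, so negligible events contribute $O(n^{-25})$ and are ignored. Given the sample, the terms with $i\notin s$ are independent and centered. By (A.2) and (A.4), their sum has second moment at most $C\kappa^{1/2}/n=C\gamma^2$. For distinct $i,j\in s$, we condition on $S=s\setminus\{i,j\}$ and compute $u,x^\circ$ at $\theta=\theta_S$.

(a) Let $\phi_i=y_i^\ell(I\{\theta_{s\setminus i}'x_i>\tau\}-I\{\eta_i>\tau\})$. Then ${\rm E}\phi_i^2\le C\kappa^{1/2}$ and ${\rm E}_i\phi_i=G_{i\ell}(\theta_{s\setminus i})-G_{i\ell}(\lambda)$. By (A.2) and (A.5), $\|G_{i\ell}(\hat\lambda)-G_{i\ell}(\theta_{s\setminus i})\|_2\le C\delta$.

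Define $\phi_i^j$ with $\theta_S$ in place of $\theta_{s\setminus i}$. It differs from $\phi_i$ only if
$$|u_i|\le|x_i'(\theta_{S\cup j}-\theta_S)|\le\delta W.$$
The last bound holds because $\theta_{S\cup j}-\theta_S$ depends only on $Z_j$ and has length at most $\delta W$. By Lemmas A.1 and A.3, the off-diagonal covariances of the $(1-{\rm E}_i)\phi_i$ are $O(\delta^2)$. Their weighted sum thus has second moment at most $C(\kappa^{1/2}/n+\delta^2)\le C\gamma^2$.

(b) The two versions of $D_\ell$ differ by $\sum_sc_iy_i^\ell\chi_i$. By (A.5), both scores in $\chi_i$ are within $|x_i|\delta W\le\kappa W$ of $\theta_S'x_i$. So $\chi_i\ne0$ forces $|u_i|\le\kappa W$. By Lemma A.1, the second moment of the difference is at most $C(\kappa/n+\kappa^2)\le C\kappa^2$.

(c) Define
$$L_i=\omega_in^{-1}\psi(z_i,\tau)\,x_i^{\circ\prime}B_Sx_i^\circ .$$
This is a function of $(w_i,z_i)$, and $|L_i|\le\kappa W$. Let $T=\{i\}$ or $\{i,j\}$, and multiply (A.5) by $x_i'$. The term from unit $j$ is $O(\delta W)$, since $|x_i'B_Sx_j|/\sqrt p$ is tame. The remainder is $O(\kappa\bar\kappa W)$. In the term from unit $i$, we replace the argument of $\psi$ by $\tau$ and $x_i$ by $x_i^\circ$, at a cost of $O(\kappa|u_i|W+\kappa^2W)$. Thus
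$$\theta_{S\cup T}'x_i-\tau=u_i+L_i+O(\beta W+\kappa|u_i|W).$$
Both $\theta_{S\cup T}'x_i-\tau$ and $u_i+L_i$ are within $\kappa W$ of $u_i$. If exactly one of them is positive, then $|u_i|\le\kappa W$. Hence
$$I\{\theta_{S\cup T}'x_i>\tau\}\ne I\{u_i+L_i>0\}\quad\Longrightarrow\quad|u_i+L_i|\le\beta W.\tag{A.8}$$

Now take $\phi_i=I\{\hat\lambda'x_i>\tau\}-I\{\eta_i>\tau\}$, and define $\phi_i^j$ with $\theta_{s\setminus j}$ in place of $\hat\lambda$. By (A.8), these differ only if $|u_i+L_i|\le\beta W$. By Lemmas A.1 and A.3, the off-diagonal covariances are $O(\beta^2)$. The variances are $O(\kappa^{1/2})$ by the proofs of (a) and (b). Finally,
$${\rm E}_i\phi_i={\rm E}_i\chi_i+G_{i0}(\theta_{s\setminus i})-G_{i0}(\lambda),$$
and $\beta\le C(\gamma+\kappa^2)$. ∎

**LEMMA A.5.** *Assume A1–A5 and A7, and write $x_\tau=w+\tau a$.*

*(a) Under A8,*
$$\Big\|{\rm E}_i\chi_i-\frac{\omega_i}n\int f_i(\tau,w,z)\,\psi(z,\tau)\,x_\tau'J^{-1}x_\tau\,d\nu_i\Big\|_2\le C(\gamma+\kappa^{3/2}).$$

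*(b) Under A6 and A8, $\|{\rm E}_i\chi_i\|_2\le C(\gamma+\kappa^2)$.*

*(c) Under A6, $\|{\rm E}_i\chi_i\|_2\le C(\gamma+\kappa^{3/2})$.*

PROOF. Take $S=s\setminus\{i\}$ and $\Delta=(\theta_S-\lambda)I_{\mathcal G_S}$, and drop the subscript from $f_i$ and $\nu_i$. In this proof $W$ denotes a function of $(w,z)$ with bounded $\nu$-moments. The derivation of (A.8) applies with this $S$ and $T=\{i\}$. So on $\mathcal G_S$, by Lemma A.1,
$${\rm E}_i\chi_i=\int\!\int_{\eta^\circ-L/b_0}^{\eta^\circ}f(\eta,w,z)\,d\eta\,d\nu+O(\beta).\tag{A.9}$$
Moreover $\tau-\eta^\circ=x_\tau'\Delta/b_0$. With (A.3), this gives
$$|\eta^\circ-\tau|+|x^\circ-x_\tau|+|b_0-1|+\|B_S-J^{-1}\|\le\bar\kappa^{1/2}W.\tag{A.10}$$

(a) Let $\mathcal W=\{w:|\eta^\circ-\tau|\le1/(2K)\}$. The indicator of its complement is at most $\bar\kappa W$. On $\mathcal W$, A7 and A8 give $|f(\eta,w,z)-f(\eta^\circ,w,z)|\le C|\eta-\eta^\circ|$ for all $\eta$. Hence
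$${\rm E}_i\chi_i=\frac{\omega_i}{nb_0}\int_{\mathcal W}f(\eta^\circ,w,z)\,\psi(z,\tau)\,x^{\circ\prime}B_Sx^\circ\,d\nu+O(\beta).\tag{A.11}$$
Making the four replacements in (A.10) and removing the restriction to $\mathcal W$ costs $O(\kappa\bar\kappa^{1/2})$. This proves (a).

(b) By A6, $\int f(\eta,w,z)\psi(z,\eta)\,\nu(dz\mid w)=0$ for almost all $(\eta,w)$. By continuity, for almost every $w$ this holds for all $|\eta-\tau|\le1/K$. Since $\eta^\circ$, $x^\circ$ and $\mathcal W$ depend only on $w$, we may replace $\psi(z,\tau)$ in (A.11) by
$$\psi(z,\tau)-\psi(z,\eta^\circ)=\dot\psi(z,\tau)\,x_\tau'\Delta+O(\bar\kappa W).$$
The replacements in (A.10) now cost only $O(\kappa\bar\kappa)$. Thus ${\rm E}_i\chi_i=b'\Delta+O(\beta)$ for a nonrandom vector $b$ with $|b|\le C\kappa$. Apply (A.4).

(c) *Step 1: a small primitive.* Put $\zeta(w)=\min\{\omega_ix_\tau'J^{-1}x_\tau/n,\ 1/(2K)\}$. With $\varepsilon=\psi(z,\eta)$, define
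$$g_w(t)=\iint\big[(\eta+\zeta\varepsilon-\tau+t)_+-(\eta-\tau+t)_+-\zeta\varepsilon I\{\eta>\tau-t\}\big]f\,d\eta\,\nu(dz\mid w).$$
By A6, the last term in the brackets contributes nothing to increments in $t$. So
$$g_w'(t)=\iint\big[I\{\eta+\zeta\varepsilon>\tau-t\}-I\{\eta>\tau-t\}\big]f\,d\eta\,\nu(dz\mid w).$$
The map $\eta\mapsto\eta+\zeta\psi(z,\eta)$ has slope in $[1/2,1]$, so $g_w'$ is $3K$-Lipschitz. Both integrands vanish unless $|\eta-\tau+t|\le\zeta|\varepsilon|$, which forces $|\varepsilon|\le2|\psi(z,\tau-t)|$. Therefore
$$|g_w(t)|\le\zeta^2(1+t^2)W,\qquad |g_w'(t)|\le\zeta(1+t^2)W,\tag{A.12}$$
where $W$ depends only on $w$.

By (A.10), the same map sends $\eta^\circ-L/b_0$ to $\eta^\circ+O(\bar\kappa^{3/2}W)$. So (A.9) gives
$${\rm E}_i\chi_i=\int g_w'(x_\tau'\Delta/b_0)\,d\nu+O(\beta+\bar\kappa^{3/2}).$$
Replacing $b_0$ by $1$ costs at most $C\bar\kappa^{1/2}|a'\Delta|$, whose $L^2$ norm is $O(\gamma+\kappa^{3/2})$ by (A.4). It remains to prove
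$$\|M\|_2\le C(\delta+\bar\kappa^{3/2}),\qquad M=\int g_w'(x_\tau'\Delta)\,d\nu.\tag{A.13}$$

*Step 2: perturbing the fit.* For distinct $j,k\in S$, define $\Delta_j$ and $\Delta_{jk}$ like $\Delta$, from $S\setminus\{j\}$ and $S\setminus\{j,k\}$. Put $d_j=\Delta-\Delta_j$ and $\xi_j=\omega_jJ^{-1}x_j\varepsilon_j/n$. The $\xi_j$ are independent, and centered by A6. By (A.3) and (A.5),
$$\|\,|d_j|\,\|_8+\|\,|\Delta_j-\Delta_{jk}|\,\|_8\le C\delta,\qquad \|\,|d_j-\xi_j|\,\|_8\le C\delta\bar\kappa^{1/2}.\tag{A.14}$$

Let $\tilde\zeta(w)=\sum_{j\in S}{\rm E}(x_\tau'\xi_j)^2$. For unit $b$, A6 and (A.1) give $n^{-1}\sum_S\omega_j{\rm E}(b'x_j\varepsilon_j)^2\ge1/(2K)$. By Cauchy–Schwarz, a positive constant lower bound also holds with $\omega_j^2$ in place of $\omega_j$. Hence
$$\tilde\zeta\ge|x_\tau|^2/(Cn)\ge\zeta/C.$$
Points with $x_\tau=0$ have $g_w=0$ and are omitted. Define
$$Y(d)=\int x_\tau\,g_w(x_\tau'd)\,\tilde\zeta^{-1}\,d\nu,\qquad Q=\sum_{j\in S}\xi_j'\{Y(\Delta)-Y(\Delta_j)\}.$$
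By (A.12) and the sub-Gaussianity of $x_\tau$, on the unit ball $Y$ is $C$-Lipschitz and $|Y|\le C\kappa$.

*Step 3: $Q$ is small.* First, $\|(\sum_j\xi_j)'Y(\Delta)\|_2\le C\kappa^{3/2}$. Next let $\phi_j=\xi_j'Y(\Delta_j)$ and $\phi_j^k=\xi_j'Y(\Delta_{jk})$. Independence and (A.14) give
$${\rm E}_j\phi_j=0,\qquad \|\phi_j\|_2\le C\kappa/n,\qquad \|\phi_j-\phi_j^k\|_2\le C\delta/n.$$
By Lemma A.3, $\|\sum_j\phi_j\|_2\le C\delta$. Thus $\|Q\|_2\le C(\delta+\kappa^{3/2})$.

*Step 4: $Q$ is close to $M$.* By Taylor's formula, $Q-M$ is the $\nu$-integral of
$$\frac{g_w'(x_\tau'\Delta)}{\tilde\zeta}\Big[\sum_j(x_\tau'\xi_j)^2-\tilde\zeta+\sum_j(x_\tau'\xi_j)\,x_\tau'(d_j-\xi_j)\Big]+O\Big(n\sum_j\frac{|x_\tau'\xi_j|\,(x_\tau'd_j)^2}{|x_\tau|^2}\Big).$$
Regard $w$ as drawn from $\nu$, independently of the sample. The factor in front of the brackets has bounded moments by (A.12). By Rosenthal's inequality, $\|\sum_j(x_\tau'\xi_j)^2-\tilde\zeta\|_4\le C\kappa n^{-1/2}$. Conditioning on $w$ or on the sample, and using (A.14), gives
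$$\|x_\tau'\xi_j\|_8+\|x_\tau'd_j\|_8\le C\delta,\qquad \|x_\tau'(d_j-\xi_j)\|_8\le C\delta\bar\kappa^{1/2},$$
$$\big\|x_\tau'\xi_j/|x_\tau|\big\|_8\le C/n,\qquad \big\|x_\tau'd_j/|x_\tau|\big\|_8\le C(n^{-1}+\delta\bar\kappa^{1/2}).$$
Since $n\delta^2=\kappa$, the inequalities of Hölder and Jensen yield $\|Q-M\|_2\le C(\delta+\kappa\bar\kappa^{1/2})$. This proves (A.13). ∎

The last lemma passes from the boundaries to the estimator. Put $D_h=D_0(q,\tau_h)$ and $D^*_{h\ell}=D_\ell(c^*,\tau_h)$, both taken to be zero for $h=0$ and $h=H$. Let
$$\mathcal D^2=H\sum_hD_h^2,\qquad \mathcal D^{*2}=H\sum_h\sum_{\ell=0,1}D_{h\ell}^{*2}.$$

**LEMMA A.6.** *Assume A1–A4, $H|\hat\lambda-\lambda|=o_p(1)$ and $\sqrt H(\mathcal D+\mathcal D^*)=o_p(1)$. Then*
$$\max_h\alpha_h^{-1}\{|A_{h0}-\alpha_h|+|A^*_{h0}-\alpha_h|+|A^*_{h1}-\alpha_{h1}(\lambda)|\}=o_p(1),\tag{A.15}$$
*and, with $m_h=\mu_h(\hat\lambda)$,*
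$$\hat\mu-\bar y_N=\sum_{U_N}q_ie_i-\sum_{h<H}(m_{h+1}-m_h)D_h+o_p(\sigma)+\mathcal D\cdot O_p(\sqrt{H/n}+\mathcal D^*).\tag{A.16}$$

PROOF. By (A.2) and A3,
$$\max_h|\alpha_{h\ell}(\hat\lambda)-\alpha_{h\ell}(\lambda)|/\alpha_h=o_p(1),\qquad \max_h|m_h-\mu_h(\lambda)|=o_p(1).$$
The $m_h$ are bounded. Let $X_{h\ell}(c)=\sum_ic_i(1-{\rm E}_i)\{y_i^\ell I_h(\eta_i)\}$. From the definitions and (A.1),
$$A^*_{h0}-A_{h0}=X_{h0}(q)+\int R\,I_h(\hat\lambda'x)\,dP+D_{h-1}-D_h,\tag{A.17}$$
$$A^*_{h\ell}-\alpha_{h\ell}(\hat\lambda)=X_{h\ell}(c^*)+\int R\,y^\ell I_h(\hat\lambda'x)\,dP+D^*_{h-1,\ell}-D^*_{h\ell}.$$

Use the norm $|b|_\alpha^2=\sum_hb_h^2/\alpha_h$. The first terms on the right have variances at most $C\sigma^2\alpha_h$ and $C\alpha_h/n$. The integrals have norm $O_p(\sigma)$, by Cauchy–Schwarz within each stratum. Therefore
$$|A^*_{\cdot0}-A_{\cdot0}|_\alpha=O_p(\sigma\sqrt H+\mathcal D),\qquad |A^*_{\cdot\ell}-\alpha_{\cdot\ell}(\hat\lambda)|_\alpha=O_p(\sqrt{H/n}+\mathcal D^*).\tag{A.18}$$
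Since $\max_h|b_h|/\alpha_h\le\sqrt{KH}\,|b|_\alpha$ and $H^2/n\to0$, (A.15) follows.

When all $A^*_{h0}$ are positive,
$$\hat\mu-\bar y_N=\sum_iq_iy_i-\sum_hm_h(A^*_{h0}-A_{h0})-\sum_h\frac{(A^*_{h0}-A_{h0})(A^*_{h1}-m_hA^*_{h0})}{A^*_{h0}}.$$
We have $\alpha_{h1}(\hat\lambda)=m_h\alpha_{h0}(\hat\lambda)$. By (A.15), (A.18) and Cauchy–Schwarz, the last sum is $o_p(\sigma)+\mathcal D\cdot O_p(\sqrt{H/n}+\mathcal D^*)$. By (A.17), the middle sum equals
$$\sum_hm_h\sum_iq_iI_h(\eta_i)+\int R\sum_hm_h\{I_h(\hat\lambda'x)-I_h(\eta)\}\,dP+\sum_{h<H}(m_{h+1}-m_h)D_h.$$
By (A.2), the integral is $O_p\{\sigma(H|\hat\lambda-\lambda|)^{1/2}\}=o_p(\sigma)$.

It remains to replace $m_h$ by $\mu_h(\lambda)$ in the first term. Put $k_h=m_h-\mu_h(\lambda)$, $k_0=0$ and $F_h=\sum_iq_iI\{\eta_i>\tau_h\}$. The error of the replacement is $\sum_{h=0}^{H-1}(k_{h+1}-k_h)F_h$.

Fix an integer $B$ and group the indices $h$ by the value of $\lfloor B\,P(\eta\le\tau_h)\rfloor$. Let $h^*$ be the first index in the group of $h$. Bounding the variances by (A.1) and the means through $R$ gives
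$$\|F_h\|_2\le C\sigma,\qquad \|F_h-F_{h^*}\|_2\le C\sigma B^{-1/2}.$$
With probability tending to one, substituting $F_{h^*}$ for $F_h$ changes the error by at most $2\sum_{h\ge1}J_h|F_h-F_{h^*}|$. This bound has mean at most $C\sigma B^{-1/2}$. After the substitution, the sum telescopes within each of at most $B+1$ groups, so it is $\max_h|k_h|\cdot O_p(\sigma)=o_p(\sigma)$. Let $B\to\infty$. ∎

Taking $\hat\lambda=\lambda$ and $v_i=\eta_i$ in Lemma A.6 proves (3).

PROOF OF RESULT 1, ARBITRARY ESTIMATORS. After multiplying $\rho$ by a large constant, we may work on the event $|\hat\lambda-\lambda|\le\rho$. By (A.2), the nonsampled part of $D_h$ is $o_p(\sigma)$. The fraction of sampled units with $I\{\hat\lambda'x_i>\tau\}\ne I\{\eta_i>\tau\}$ is at most
$$\frac1n\sum_sI\{|\eta_i-\tau|\le\rho^{1/2}\}+\rho\,\Big\|\frac1n\sum_sx_ix_i'\Big\|.$$
This is $o_p(1)$ by Lemma A.1 and (A.6). Cauchy–Schwarz and (A.2) then give $\mathcal D+\mathcal D^*=o_p(1)$, so Lemma A.6 applies.

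For admissible $c$, put $X(\theta)=\sum_sc_i[I\{\theta'x_i>\tau\}-G_{i0}(\theta)]$. It suffices to show
$${\rm E}\sup_{|\theta-\lambda|\le\rho}|X(\theta)-X(\lambda)|\le C\{(p\rho/n)^{1/2}+p\,n^{-1}\log^2n\}.\tag{A.19}$$
We use the following form of Bernstein's inequality [3, Sections 2.5 and 2.8]. Consider $m$ sums of independent centered variables, with all summands bounded by $B$ and each sum of variance at most $v$. Their expected maximum modulus is at most $C\{(v\log2m)^{1/2}+B\log2m\}$.

Choose $2^{-k}\rho$-nets of the ball with log-cardinality at most $Cpk$, starting from $\{\lambda\}$ at $k=0$. By (A.2), the links at level $k$ have variance at most $C2^{-k}\rho/n$. They contribute at most $C\{(pk2^{-k}\rho/n)^{1/2}+pk/n\}$. Summing over $k\le\lceil2\log_2n\rceil$ gives the right side of (A.19).

If $\theta$ is within $n^{-2}$ of a point $\tilde\theta$ of the last net, then
$$|X(\theta)-X(\tilde\theta)|\le Cn^{-1}\#\{i\in s:|\tilde\theta'x_i-\tau|\le|x_i|n^{-2}\}+Cn^{-2}.$$
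Each count has bounded mean by Lemma A.1. The maximum count over the net therefore has mean at most $Cp\log n$. This proves (A.19). ∎

PROOF OF RESULT 2, LIKELIHOOD-TYPE FITS. Let $\varrho$ equal $\kappa$, $\kappa^{3/2}$, $\kappa^2$ and $0$ in cases (a)–(d), respectively. Lemmas A.4 and A.5 give
$$\|D_h\|_2\le C\sigma(\kappa^{1/4}+\sqrt n\,\varrho),\qquad \|D^*_{h\ell}\|_2\le C(\gamma+\kappa).$$
Since $H^2\kappa\to0$, we have $H\kappa^{1/4}=o(\sqrt H)$. Hence
$$\mathcal D=\sigma\,O_p(\sqrt H+H\sqrt n\,\varrho),\qquad \mathcal D^*=O_p(\sqrt{H/n}+H\kappa).$$
With (A.4), the hypotheses of Lemma A.6 hold. The last term of (A.16) is
$$\sigma\,O_p(Hn^{-1/2}+H^{3/2}\kappa+\sqrt n\,\varrho\,H^2\kappa)=\sigma\,o_p(1+\sqrt n\,\varrho).$$
With probability tending to one, the second term of (A.16) has modulus at most $\sum_hJ_h|D_h|$. The mean of this bound is at most $C\sigma(\kappa^{1/4}+\sqrt n\,\varrho)$. Subtracting (3) completes the proof. ∎

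PROOF OF RESULT 3, CENTRAL LIMIT THEOREM AND VARIANCE ESTIMATION. Lemma A.6 was shown to apply in every setting. By (A.15), the smallest post-stratum sample size tends to infinity, and
$$\frac{\hat V}{\sigma^2}=\{1+o_p(1)\}\Big(\frac1n\sum_sy_i^2-\sum_h\frac{A_{h1}^{*2}}{A^*_{h0}}\Big)={\rm E}y^2-\sum_h\alpha_h\mu_h(\lambda)^2+o_p(1)=V+o_p(1).$$
The $e_i$ are independent and centered, with variance $V$ and bounded fourth moments. Also $\sum q_i^2=\sigma^2$ and $\max_i|q_i|/\sigma\to0$. Lyapunov's theorem and (3) give (4).

Under simple random sampling, the $e_i$ have finite population variance $V+o_p(1)$ and fourth moment $O_p(1)$. Since $n(1-n/N)\to\infty$, they satisfy the Lindeberg condition of Hájek [11], which gives design-based asymptotic normality of $\sum q_ie_i$. By Markov's inequality, every jointly $o_p(1)$ remainder is also $o_p(1)$ given the population, in model probability. ∎

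PROOF OF RESULT 4, SHARPNESS. In all four examples $\hat\lambda$ is consistent. As in the proof of Result 1, Lemma A.6 applies and the nonsampled part of $D_1$ is $o_p(\sigma)$. With $\bar D=D_0(c^*,0)$,
$$\mathcal E=-\{\mu_2(\lambda)-\mu_1(\lambda)+o_p(1)\}(1-n/N)^{1/2}n^{1/2}\bar D+o_p(1).$$
The difference of stratum means is $1$ in (a)–(c) and $8/9$ in (d). It remains to evaluate $\bar D$.

We use asymptotic equicontinuity [18, Lemma 19.24]: if a random member of a fixed Vapnik–Chervonenkis class of sets converges in $L^2$, in probability, to a fixed set, then the values of the empirical process at the two sets differ by $o_p(1)$.

*Example (a).* Put $\rho=\kappa^{1/2}$ and $T=\{i\in s:|\eta_i|\le\rho\}$, so that $|T|=n\rho\{1+o_p(1)\}$. Given the $\eta_i$, the deviations $w_i-\bar w$, $i\in T$, are independent of $\bar w$. Let $\bar g$ be an auxiliary $\mathcal N(0,1/|T|)$ variable, and put $t=|\bar w|-\bar g$. Then
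$$w_i'\bar w/|\bar w|=g_i+tI\{i\in T\},\qquad i\in s,$$
where the $g_i$ are independent standard normal variables, independent of the $\eta_i$. Since $p\to\infty$, $t=\kappa^{1/4}\{1+o_p(1)\}$.

The sets $\{(\eta,g):\eta+\rho g+\rho tI\{|\eta|\le\rho\}>0\}$, indexed by $(\rho,t)$, form a Vapnik–Chervonenkis class. An independent unit has a score distributed as $\eta+\rho g$. Hence
$$\bar D=\frac\rho2\int_{-1}^1\{\Phi(v+t)-\Phi(v)\}\,dv+o_p(n^{-1/2})=\{\Phi(1)-\tfrac12+o_p(1)\}\kappa^{3/4}+o_p(n^{-1/2}).$$

*Example (b).* Here $f(0)=1/2$, ${\rm E}(z\mid\eta=0,w)=1$ and ${\rm E}(w'J^{-1}w)=p-1$. Lemmas A.4(c) and A.5(a) give $\bar D=(p-1)/(2n)+O_p(\gamma+\kappa^{3/2})$.

*Examples (c) and (d).* Write the sample design matrix as $(\boldsymbol\eta,\mathbf W)$, and write $\hat\lambda=(\hat\lambda_1,\hat\lambda_2')'$ accordingly. Let $\Pi$ be the projection onto $\boldsymbol\eta^\perp$, and put $\Sigma=\mathbf W'\Pi\mathbf W/n$ and $F=\Sigma-I$. Given the covariates, $\hat\lambda_2\sim\mathcal N(0,\Sigma^{-1}/n)$. We have $\|F\|=O_p(\kappa^{1/2})$, so $|\hat\lambda_2|^2=\kappa\{1+o_p(1)\}$.

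Let $\mathbf v$ be the vector of fitted values. Given $\boldsymbol\eta$, the law of $\mathbf W$ and the noise is invariant under rotations fixing $\boldsymbol\eta$. So the direction of $\Pi\mathbf v$ is uniform in $\boldsymbol\eta^\perp$. On an enlarged probability space we can therefore write
$$\mathbf v=t_1\boldsymbol\eta+t_2\mathbf g,\qquad t_2>0,$$
where $\mathbf g\sim\mathcal N(0,I_n)$ is independent of $\boldsymbol\eta$. Projecting on $\boldsymbol\eta$ and on $\boldsymbol\eta^\perp$ gives
$$t_1-\hat\lambda_1=\frac{\boldsymbol\eta'\mathbf W\hat\lambda_2-t_2\boldsymbol\eta'\mathbf g}{|\boldsymbol\eta|^2},\qquad t_2^2|\Pi\mathbf g|^2=n\hat\lambda_2'\Sigma\hat\lambda_2 .$$
Given $\boldsymbol\eta$, the vector $\boldsymbol\eta'\mathbf W$ is independent of $\hat\lambda_2$. Thus
$$t_1-\hat\lambda_1=O_p(\delta),\qquad t_2^2-|\hat\lambda_2|^2=\hat\lambda_2'F\hat\lambda_2+O_p(\kappa n^{-1/2}).$$

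Given the covariates, $\hat\lambda_2'F\hat\lambda_2$ has standard deviation $O_p(\kappa n^{-1/2})$ and mean
$$n^{-1}{\rm tr}\{F(I+F)^{-1}\}=n^{-1}{\rm tr}F-\{1+o_p(1)\}\,n^{-1}{\rm tr}F^2 .$$
Here ${\rm tr}F=O_p(\kappa^{1/2})$. The mean of ${\rm tr}F^2$ is $\{1+o(1)\}p^2/n$. Its variance is $O(p^3/n^2)$, because entries of $F$ with disjoint index pairs are independent and have fourth moments $O(n^{-2})$. It follows that $t_2^2-|\hat\lambda_2|^2=-\{1+o_p(1)\}\kappa^2+O_p(\kappa n^{-1/2})$.

The ratios $s_1=t_2/t_1$ and $s_0=|\hat\lambda_2|/\hat\lambda_1$ are therefore both $\kappa^{1/2}\{1+o_p(1)\}$, and
$$s_1-s_0=-\{\tfrac12+o_p(1)\}\kappa^{3/2}+O_p(\delta).$$

Put $\Lambda(t)=\Pr(\eta+tg>0)$, with $g$ standard normal and independent of $\eta$. Equicontinuity over half-planes gives $\bar D=\Lambda(s_1)-\Lambda(s_0)+o_p(n^{-1/2})$. For $t>0$, $\Lambda'(t)={\rm E}\{gf(-tg)\}$. As $t\downarrow0$, this tends to $-(8\pi)^{-1/2}$ in (c), and it equals $-t/2+o(t)$ in (d). Hence, up to $o_p(n^{-1/2})$, $\bar D$ equals $\{(32\pi)^{-1/2}+o_p(1)\}\kappa^{3/2}$ in (c) and $\{1/4+o_p(1)\}\kappa^2$ in (d).

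This proves the expansion of $\mathcal E$. The last assertion follows from it, together with the consistency of $\hat V$ and the asymptotic normality of $\hat\mu_{\rm PS}$. ∎
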